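\documentclass[11pt]{amsart}
\usepackage{amssymb,bbm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\ddim}{\mathsf{der.dim}}
\newcommand{\md}{-\mathsf{mod}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\catD}{\mathfrak{D}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}
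\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}.}

\title[Rouquier dimension of derived tame algebras and curves]{On the Rouquier dimension of derived tame algebras and singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a derived tame algebra has only finitely many indecomposable torsionless modules. It follows that the Rouquier dimension of its bounded derived category is at most one, which settles a conjecture of Burban and Drozd. We also show that a reduced projective curve with simple or seminormal singularities has Rouquier dimension one, whatever its genus. Finally, we bound the Rouquier dimension of any reduced projective curve in terms of its conductor, and show that every positive value of the bound is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Rouquier}, Rouquier attached to a triangulated category a dimension, which counts the cones needed to build all objects from a single one. For a finite dimensional algebra $A$ over an algebraically closed field $\kk$, let $\ddim(A)$ be the dimension of $D^b(A\md)$. Chen, Ye and Zhang \cite{CYZ} proved that it vanishes exactly for the iterated tilted algebras of Dynkin type. Rouquier asked which algebras have dimension one. Hereditary algebras and algebras with radical square zero have dimension at most one \cite{Rouquier}. Han \cite{Han} added the representation--finite algebras to this list, and pointed out that no bound was known for tame or derived tame algebras.

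By a theorem of Bekkert and Drozd \cite{BekkertDrozd,Drozd}, every algebra is either derived tame or derived wild. The best understood derived tame algebras are the gentle and skew--gentle ones. For these, Burban and Drozd proved that $\ddim(A)\le 1$; see \cite[Theorem 3.4]{BD}. Their argument uses an embedding of $A$ into a representation--finite hereditary algebra with the same radical. They conjectured that every algebra of tame derived representation type has dimension one \cite[Conjecture 3.10]{BD}.

The closest general result is a recent theorem of Chen, Chen, Wen and Xia \cite{CCWX}. For a \emph{tame} algebra $A$, they show that the quotients of finite direct sums of copies of $\rad(A)$ form a category of finite type, and deduce that $A$ has representation dimension at most three. This yields a uniform bound for $\ddim(A)$, larger than the conjectured one.

The main result of this paper is a proof of the conjecture of Burban and Drozd. Recall that a module is \emph{torsionless} if it embeds into a projective module, and that $A$ is \emph{torsionless--finite} if it has only finitely many indecomposable torsionless modules; see \cite{Ringel} for a survey and \cite{ACT} for several classes of tame algebras with this property. For an \emph{arbitrary} derived tame algebra $A$, we establish the following (see Theorem \ref{T:torsionless} and Theorem \ref{T:main}).
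\begin{itemize}
\item Every indecomposable torsionless $A$--module embeds into $A^{4}$.
\item The algebra $A$ is torsionless--finite.
\item If $G$ is the direct sum of the indecomposable torsionless modules, then $D^b(A\md)=\langle G\rangle_2$. Hence $\ddim(A)=1$, unless $A$ is derived finite.
\end{itemize}
The second statement is a derived counterpart of the finiteness theorem of \cite{CCWX}. Its proof is independent of that work and uses no classification of derived tame algebras. To finitely many indecomposable modules and an indecomposable projective module we attach a bipartite quiver, and we realize its representations by three--term complexes of projectives. This quiver cannot be wild, so at most four arrows meet at each vertex. At the sources, this bounds the size of the indecomposable torsionless modules. At the sinks, it bounds their number.

Our second subject is the dimension $\ddim(X)$ of $D^b\bigl(\Coh(X)\bigr)$ for a reduced projective curve $X$. Orlov \cite{Orlov} proved that it equals one if $X$ is smooth. Burban and Drozd deduced the same value for chains and cycles of projective lines from their theorem on gentle algebras \cite[Theorem 3.11]{BD}; see \cite{BaiCote,HanlonHicks} for other approaches to cycles. For rational curves with nodes and cusps, the bound two was obtained in \cite{BDtilting}. General upper bounds, in terms of chains of partial normalizations or of $\delta$--invariants, appear in \cite{BDG,LankOlander,LankVenkatesh}. On the other hand, $\ddim(X)$ can be arbitrarily large \cite[Example 2.17]{BaiCote}. We prove the following (see Corollary \ref{C:curves} and Theorem \ref{T:sharp}).
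\begin{itemize}
\item Assume that each singular point of $X$ has finite Cohen--Macaulay type or has conductor equal to the maximal ideal. Then $\ddim(X)=1$. This covers all nodal curves, all curves with ADE singularities and all seminormal curves, in any genus.
\item If $\ell\ge1$ and the conductor of each singular point contains the $\ell$--th power of the maximal ideal, then $\ddim(X)\le \ell$.
\item For every $\ell\ge 1$, equality holds for a certain union of $2^\ell$ concurrent lines.
\end{itemize}
We do not determine the exact value of $\ddim(X)$ for every curve.

\section{Generalities on Rouquier dimension and derived representation type}

Throughout, $\kk$ is an algebraically closed field of any characteristic and $A$ is a finite dimensional $\kk$--algebra. Modules are finitely generated left modules, and they are counted up to isomorphism. Unadorned tensor products of modules and vector spaces are taken over $\kk$.

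\begin{definition}[see \cite{Rouquier}]
Let $G$ be an object of a triangulated category $\catD$. We write $\langle G\rangle_1$ for the class of direct summands of finite direct sums of shifts of $G$. Inductively, $\langle G\rangle_{r+1}$ consists of the direct summands of those objects $F$ which fit into an exact triangle $U\to F\to V\to U[1]$ with $U\in\langle G\rangle_r$ and $V\in\langle G\rangle_1$. The \emph{Rouquier dimension} of $\catD$ is the least $r$ such that $\catD=\langle G\rangle_{r+1}$ for some $G$.
\end{definition}

We say that a morphism \emph{factors through $\langle G\rangle_1$} if it factors through an object of this class. Such morphisms form an ideal of $\catD$. The next lemma is a standard fact.

\begin{lemma}\label{L:criterion}
Let $U\to F\stackrel{\varphi}\lar Q\to U[1]$ be an exact triangle such that $U\in\langle G\rangle_r$ and $\varphi$ factors through $\langle G\rangle_1$. Then $F\in\langle G\rangle_{r+1}$.
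\end{lemma}

\begin{proof}
Write $\varphi$ as $F\stackrel{a}\lar V\stackrel{b}\lar Q$ with $V\in\langle G\rangle_1$, and let $F'[1]$ be a cone of $(\varphi,b)\colon F\oplus V\to Q$. An automorphism of $F\oplus V$ transforms $(\varphi,b)$ into $(0,b)$, so $F$ is a direct summand of $F'$. The octahedral axiom for $F\to F\oplus V\to Q$ gives an exact triangle $U\to F'\to V\to U[1]$.
\end{proof}

The following observation is also known. Its proof is the one given by Han \cite{Han} for representation--finite algebras.

\begin{lemma}\label{L:Han}
Assume that $A$ is torsionless--finite, and let $G$ be the direct sum of its indecomposable torsionless modules. Then every object $X^\bu$ of $D^b(A\md)$ fits into an exact triangle $X_1^\bu\to X^\bu\to X_2^\bu\to X_1^\bu[1]$ with $X_1^\bu,X_2^\bu\in\langle G\rangle_1$.
\end{lemma}

\begin{proof}
Truncating a projective resolution, we may assume that $X^\bu$ is bounded, that its leftmost term is torsionless and that all other terms are projective. Let $X_1^\bu$ be the subcomplex of cycles and $X_2^\bu=X^\bu/X_1^\bu$. Both complexes have zero differentials. Their terms are torsionless, since $X_1^i\subseteq X^i$ and $X_2^i$ embeds into $X^{i+1}$.
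\end{proof}

A complex of projective modules is \emph{minimal} if the image of each differential lies in the radical. Bounded minimal complexes are isomorphic in $D^b(A\md)$ if and only if they are isomorphic as complexes, and the same applies to indecomposability. The \emph{vector rank} of such a complex records the multiplicities of the indecomposable projectives in each degree. Let $\Sigma=\kk\langle x,y\rangle$ be the free algebra.

\begin{definition}[see \cite{BekkertDrozd,Drozd}]
A \emph{rational family} is a bounded complex of projective $A\otimes\kk[t,f^{-1}]$--modules, where $0\ne f\in\kk[t]$, whose differentials vanish modulo $\rad(A)$. Its \emph{members} are its tensor products over $\kk[t,f^{-1}]$ with the modules $\kk[t]/(t-\lambda)^m$, where $f(\lambda)\neq0$.
\begin{itemize}
\item The algebra $A$ is \emph{derived tame} if there is a set of rational families, finite in each vector rank, whose members include all but finitely many indecomposable minimal complexes of any given vector rank.
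\item The algebra $A$ is \emph{derived wild} if there is a bounded complex $C^\bu$ of projective $A\otimes\Sigma^{\mathrm{op}}$--modules such that, on finite dimensional $\Sigma$--modules, the functor $C^\bu\otimes_\Sigma-$ reflects isomorphism classes and both preserves and reflects indecomposability.
\end{itemize}
\end{definition}

With this convention, derived tame algebras include the \emph{derived finite} ones, for which $D^b(A\md)$ has finitely many indecomposable objects up to shift. We shall use two facts about representation type.
\begin{enumerate}
\item[(F1)] A derived tame algebra is not derived wild. This is the easy half of the dichotomy of \cite{BekkertDrozd,Drozd}.
\item[(F2)] Let $\Gamma$ be a finite quiver without oriented cycles which is not a disjoint union of Dynkin and Euclidean quivers. Then $\Gamma$ has a representation $\mathcal{M}$ in free right $\Sigma$--modules of finite rank such that, on finite dimensional modules, $\mathcal{M}\otimes_\Sigma-$ preserves indecomposability and reflects isomorphism classes; see \cite[Chapters XVIII and XIX]{SS}.
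\end{enumerate}

\section{Derived tame algebras and matrix problems}

\subsection{A quiver attached to a family of modules}\label{SS:quiver}
Fix an indecomposable projective $A$--module $P$. For a module $X$, consider all compositions $X\to Q\stackrel{r}\lar P$ in which $Q$ is projective and $r(Q)\subseteq\rad(P)$. They form a subspace of $\Hom_A(X,P)$, and we denote the quotient space by $\Phi_P(X)$. This defines a contravariant $\kk$--linear functor $\Phi_P$.

Let $X_1,\dots,X_m$ be pairwise non--isomorphic indecomposable \emph{non--projective} modules. Put $X=X_1\oplus\dots\oplus X_m$ and $N=\rad\End_A(X)$. The right $\End_A(X)$--module $\Phi_P(X)$ has the radical filtration
$$
\Phi^p:=\Phi_P(X)N^p=\bigoplus_{j=1}^m\Phi_j^p,\qquad \Phi^p_j\subseteq\Phi_P(X_j),\quad p\ge0 .
$$
For any non--isomorphism $r\colon X_j\to X_l$, we have
\begin{equation}\label{E:filtration}
\Phi_l^p\cdot r\subseteq\Phi_j^{p+1}.
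\end{equation}

\begin{definition}
The quiver $\Gamma=\Gamma(P;X_1,\dots,X_m)$ has
\begin{itemize}
\item a vertex $x_j$ for each $1\le j\le m$, and a vertex $y_p$ for each $p$ with $\Phi^p\ne0$;
\item $\dim_\kk\bigl(\Phi_j^p/\Phi_j^{p+1}\bigr)$ arrows from $x_j$ to $y_p$, and no other arrows.
\end{itemize}
A representation $M=(W_j,V_p,M_\alpha)$ of $\Gamma$ consists of finite dimensional spaces $W_j$ and $V_p$ and of linear maps $M_\alpha\colon W_j\to V_p$ for the arrows $\alpha\colon x_j\to y_p$. We call $M$ \emph{admissible} if each $V_p$ is the sum of the images of the maps $M_\alpha$ ending in it.
\end{definition}

Equivalently, $M$ is admissible if it has no simple direct summand concentrated at a vertex $y_p$.

For the arrows $\alpha\colon x_j\to y_p$, choose homomorphisms $f_\alpha\colon X_j\to P$ whose classes $\phi_\alpha\in\Phi_P(X_j)$ lie in $\Phi_j^p$ and give a basis of $\Phi^p_j/\Phi_j^{p+1}$. Choose also minimal projective presentations $Q_j^1\to Q_j^0\to X_j\to0$. For a representation $M$, put
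$$
X_M=\bigoplus_jX_j\otimes W_j,\qquad V=\bigoplus_pV_p,\qquad f_M=\sum_\alpha f_\alpha\otimes M_\alpha\colon\ X_M\lar P\otimes V.
$$
Splicing $f_M$ with the presentation of $X_M$, we obtain a complex
\begin{equation}\label{E:complex}
C^\bu(M)=\Bigl(\bigoplus_jQ_j^1\otimes W_j\lar\bigoplus_jQ_j^0\otimes W_j\lar P\otimes V\Bigr),
\end{equation}
which is additive and functorial in $M$. No $f_\alpha$ is surjective, because $X_j$ is indecomposable and not projective. Therefore $C^\bu(M)$ is minimal.

\begin{proposition}\label{P:embedding}
Let $M$ and $M'$ be admissible representations of $\Gamma$.
\begin{enumerate}
\item We have $C^\bu(M)\cong C^\bu(M')$ if and only if $M\cong M'$.
\item The complex $C^\bu(M)$ is indecomposable if and only if $M$ is indecomposable.
\end{enumerate}
\end{proposition}

\begin{proof}
We attach a morphism $\Pi(u)\colon M\to M'$ to every chain map $u\colon C^\bu(M)\to C^\bu(M')$.

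\step{1} Let $g\colon P\otimes V\to P\otimes V'$ be the last component of $u$, and let $h\colon X_M\to X_{M'}$ be the map induced on the cokernels of the first differentials. Then
\begin{equation}\label{E:square}
g f_M=f_{M'}h .
\end{equation}
The algebras $\End_A(P)$ and $\End_A(X_j)$ are local with residue field $\kk$. Hence there are unique linear maps $\bar g\colon V\to V'$ and $h_j\colon W_j\to W_j'$ such that both
$$
g-1_P\otimes\bar g\qquad\text{and}\qquad h-\bigoplus_j1_{X_j}\otimes h_j
$$
are sums of terms $r\otimes b$, where $r$ is a non--isomorphism between indecomposable modules and $b$ is a linear map. The assignments $g\mapsto\bar g$ and $h\mapsto(h_j)$ are linear and respect compositions. Let $g_{qp}\colon V_p\to V'_q$ be the blocks of $\bar g$.

\step{2} Fix $j$ and $q$. Restrict \eqref{E:square} to $X_j\otimes W_j$ and project it to $P\otimes V'_q$. We get an equality in $\Hom_A(X_j,P)\otimes\Hom_\kk(W_j,V_q')$, and we take its image in
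$$
\bigl(\Phi_P(X_j)/\Phi_j^{q+1}\bigr)\otimes\Hom_\kk(W_j,V'_q).
$$
The terms $r\otimes b$ of $g$ contribute zero by the definition of $\Phi_P$. Those of $h$ contribute zero by \eqref{E:filtration}, since only arrows ending at $y_q$ occur on the right hand side. What remains is
$$
\sum_{p\le q}\ \sum_{\alpha\colon x_j\to y_p}\phi_\alpha\otimes g_{qp}M_\alpha=\sum_{\alpha\colon x_j\to y_q}\phi_\alpha\otimes M'_\alpha h_j .
$$
The classes $\phi_\alpha$ on the left form a basis of $\Phi_P(X_j)/\Phi_j^{q+1}$. Comparing coefficients, we find for every arrow $\alpha\colon x_j\to y_p$ that
$$
g_{qp}M_\alpha=0\quad\text{for } q>p,\qquad g_{pp}M_\alpha=M'_\alpha h_j .
$$
As $M$ is admissible, the first equality gives $g_{qp}=0$ for $q>p$. Thus $\bar g$ is block triangular. The second equality says that $\Pi(u):=(h_j,g_{pp})$ is a morphism of representations. The map $\Pi$ is linear and preserves identities. By triangularity, it respects compositions. This proves (1).

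\step{3} Suppose that $\Pi(u)$ is invertible. Then $\bar g$ and all $h_j$ are invertible, hence so are $g$ and $h$. A lift of an isomorphism to minimal projective presentations is an isomorphism, so $u$ is invertible.

Now let $M$ be indecomposable and $u$ be an endomorphism of $C^\bu(M)$. Since $\End(M)$ is local, one of $\Pi(u)$ and $\Pi(1-u)$ is invertible. Hence one of $u$ and $1-u$ is invertible, and $C^\bu(M)$ is indecomposable. The converse follows from additivity.
\end{proof}

\begin{corollary}\label{C:four}
If $A$ is derived tame, then $\Gamma$ is a disjoint union of Dynkin and Euclidean quivers. In particular, for all $j$ and $p$,
\begin{equation}\label{E:four}
\dim_\kk\Phi_P(X_j)\le4\qquad\text{and}\qquad\dim_\kk\bigl(\Phi^p/\Phi^{p+1}\bigr)\le4 .
\end{equation}
\end{corollary}

\begin{proof}
Suppose that $\Gamma$ is not such a union, and take $\mathcal{M}$ as in (F2). It is not concentrated at a single vertex, since otherwise $\mathcal{M}\otimes_\Sigma L$ would depend only on $\dim_\kk L$. So for indecomposable $L$, the representation $\mathcal{M}\otimes_\Sigma L$ is indecomposable and not simple. Hence $\mathcal{M}\otimes_\Sigma L$ is admissible for every finite dimensional $L$. Formula \eqref{E:complex}, applied to $\mathcal{M}$, defines a complex $C^\bu(\mathcal{M})$ of projective $A\otimes\Sigma^{\mathrm{op}}$--modules with
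$$
C^\bu(\mathcal{M})\otimes_\Sigma L\cong C^\bu(\mathcal{M}\otimes_\Sigma L).
$$
By Proposition \ref{P:embedding}, the algebra $A$ is derived wild. This contradicts (F1).

The dimensions in \eqref{E:four} are the numbers of arrows at $x_j$ and at $y_p$, respectively. In a Dynkin or Euclidean quiver, at most four arrows meet at a vertex.
\end{proof}

\subsection{Rouquier dimension of a derived tame algebra}

\begin{theorem}\label{T:torsionless}
Let $A$ be a derived tame algebra with $n$ simple modules, and let $d=\dim_\kk A$.
\begin{enumerate}
\item Every indecomposable torsionless $A$--module embeds into $A^4$.
\item There are at most $n\cdot2^{4d+2}$ indecomposable torsionless $A$--modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $P_1,\dots,P_n$ be the indecomposable projective modules. Let $Y$ be indecomposable and torsionless. We may assume that $Y$ is not projective. Put $d_i=\dim_\kk\Phi_{P_i}(Y)$. Corollary \ref{C:four} with $m=1$ gives $d_i\le4$. Lifting bases of the spaces $\Phi_{P_i}(Y)$, we get a homomorphism
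$$
w\colon Y\lar P_1^{d_1}\oplus\dots\oplus P_n^{d_n}\subseteq A^4 .
$$
By the definition of the functors $\Phi_{P_i}$, any map $v$ from $Y$ to a projective module $Q$ has the form $v=aw+rv'$. Here $v'\colon Y\to Q'$ is again a map to a projective module and $r(Q')\subseteq\rad(Q)$. Repeating this $s$ times, we see that $v(\ker w)\subseteq\rad^s(Q)$, which is zero for large $s$. Since some such $v$ is injective, $w$ is injective. Note that this forces $d_i\neq0$ for some $i$.

\smallskip\noindent
(2) Let $X_1,\dots,X_m$ be pairwise non--isomorphic indecomposable non--projective torsionless modules, and let $X$ and $N$ be as in Subsection \ref{SS:quiver}. By (1), each $X_j$ has length at most $4d$. The lemma of Harada and Sai \cite[Section VI.1]{ARS} states that a composition of $2^b-1$ non--isomorphisms between indecomposable modules of length at most $b$ is zero. Hence $N^{2^{4d}-1}=0$. The second inequality in \eqref{E:four} now gives $\dim_\kk\Phi_{P_i}(X)\le4(2^{4d}-1)$ for every $i$. As noted above, each $X_j$ contributes to at least one of these spaces. Therefore
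$$
m\le\sum_{i=1}^n\dim_\kk\Phi_{P_i}(X)\le4n(2^{4d}-1).
$$
Adding the $n$ projective modules, we obtain the stated bound.
\end{proof}

We can now prove the conjecture of Burban and Drozd.

\begin{theorem}\label{T:main}
Let $A$ be a derived tame algebra and $G$ be the direct sum of the finitely many pairwise non--isomorphic indecomposable submodules of $A^4$. Then
$$
D^b(A\md)=\langle G\rangle_2 .
$$
Consequently, $\ddim(A)=0$ if $A$ is derived finite, and $\ddim(A)=1$ otherwise.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{T:torsionless} and Lemma \ref{L:Han}. Since $D^b(A\md)$ is a Krull--Schmidt category, it has dimension zero if and only if it has finitely many indecomposable objects up to shift.
\end{proof}

For gentle algebras, the next statement follows from the explicit description due to Kalck \cite{Kalck}.

\begin{corollary}
A derived tame algebra has only finitely many indecomposable Gorenstein projective modules, and its singularity category has Rouquier dimension zero.
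\end{corollary}

\begin{proof}
Gorenstein projective modules are torsionless. The truncation in the proof of Lemma \ref{L:Han} shows that, modulo perfect complexes, every object is a shift of a torsionless module.
\end{proof}

\begin{example}
In Theorem \ref{T:torsionless}, derived tameness cannot be weakened to tameness. Indeed, the algebra $\kk[x,y]/(x^2,y^2)$ is tame, representation--infinite and self--injective, so all its modules are torsionless.
\end{example}

\begin{remark}
Let $B$ be a finite dimensional algebra over an arbitrary field $\kk_0$ with algebraic closure $\kk$, and assume that $B\otimes_{\kk_0}\kk$ is derived tame. Then $B$ is torsionless--finite and $\ddim(B)\le1$. Indeed, extension of scalars preserves torsionless modules. If $Y\not\cong Y'$ are indecomposable $B$--modules, then every endomorphism of $Y\otimes_{\kk_0}\kk$ factoring through $Y'\otimes_{\kk_0}\kk$ lies in the nilpotent ideal $\bigl(\rad\End_B(Y)\bigr)\otimes_{\kk_0}\kk$. So the extended modules have no common direct summand. It remains to note that Lemma \ref{L:Han} holds over any field.
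\end{remark}

\section{Rouquier dimension of singular projective curves}

In this section we omit the bullets in the notation for complexes.

\subsection{Smooth curves with a divisor}
We first refine Orlov's theorem \cite{Orlov}, which corresponds to the case $D=0$ below. The idea of cutting a sheaf into a positive and a negative part is taken from his proof.

\begin{proposition}\label{P:smooth}
Let $C$ be a smooth projective curve, possibly disconnected, and $D$ be an effective divisor on $C$. There exists a coherent sheaf $G$ with the following property. For every $E\in D^b\bigl(\Coh(C)\bigr)$, there is an exact triangle
$$
U\stackrel{su}\lar E(D)\stackrel{\varphi}\lar Q\lar U[1],
$$
where $U\in\langle G\rangle_1$, $u\colon U\to E$ is a morphism, $s\colon E\to E(D)$ is the canonical map, and $\varphi$ factors through $\langle G\rangle_1$.
\end{proposition}

\begin{proof}
Recall that $\Ext^2$ vanishes on $\Coh(C)$, and that every complex is the direct sum of its shifted cohomology sheaves. So we may assume that $C$ is connected and that $E$ is a sheaf. Fix a finite morphism $\pi\colon C\to\PP^1$ and write $W(n)=W\otimes\pi^*\kO_{\PP^1}(n)$ for $n\in\mathbb Z$. Choose $a\ge0$ with $H^1(\kO(a))=0$. Put $L=\omega_C(D)\otimes\kO(a+2)$, choose $c$ with
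\begin{equation}\label{E:choice}
\Ext^1\bigl(L,\kO(c-a-1)\bigr)=0,
\end{equation}
and put $b=c+a+1$. Let $G$ be the direct sum of $\kO$, $\kO(-a-1)$, $\kO(b)$, $\kO(c)$ and of the finitely many indecomposable $\kO_D$--modules.

\step{1} Call a sheaf $W$ \emph{regular} if $H^1(W(-1))=0$. We claim that a regular sheaf $W$ is globally generated, and that the kernel $K$ of $H^0(W)\otimes\kO\to W$ satisfies $H^1(K(a))=0$.

Indeed, $\pi_*W$ is a direct sum of a torsion sheaf and of line bundles of non--negative degree. So $\pi_*W$ is globally generated, and hence so is $W$. For the same reason, $H^0(W)\otimes H^0(\kO(a))\to H^0(W(a))$ is surjective. Thus $H^1(K(a))$ embeds into $H^0(W)\otimes H^1(\kO(a))=0$, as claimed. In particular, $K(a+1)$ is regular, and $K$ is a quotient of a direct sum of copies of $\kO(-a-1)$.

\step{2} The class of regular sheaves is closed under quotients and extensions. It contains $\kO(a+1)$ and all torsion sheaves. Let $E_+$ be the largest regular subsheaf of $E$. Then $E_-=E/E_+$ has no non--zero regular subsheaf, so it is a vector bundle with $\Hom(\kO(a+1),E_-)=0$. By Serre duality, $E_-^\vee\otimes\omega_C(a+2)$ is regular and hence globally generated. Therefore $V:=E_-(D)$ embeds into a direct sum of copies of $L$. Let $p\colon E(D)\to V$ be the projection.

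Put $U_+=H^0(E_+)\otimes\kO$ and $U_-=\Ext^1(\kO(b),E)\otimes\kO(b)$. Let
$$
u=(u_+,u_-)\colon\ U:=U_+\oplus U_-[-1]\lar E
$$
be given by evaluation, and let $\varphi\colon E(D)\to Q$ be the map to a cone of $su$.

\step{3} The cokernel $E(D)/s(E_+)$ of $su_+$ is an extension of the vector bundle $V$ by the $\kO_D$--module $T=E_+(D)/s(E_+)$, so it is isomorphic to $T\oplus V$. Let $K'=\ker(su_+)$. Then the map from $E(D)$ to a cone of $su_+$ has the form
$$
(\kappa,\tau,p)\colon\ E(D)\lar K'[1]\oplus T\oplus V .
$$
Since $\varphi su_+=0$, we can write $\varphi=\varphi_1\kappa+\varphi_2\tau+\varphi_3p$.

We have $T\in\langle G\rangle_1$. Next, $K'/\ker(u_+)$ is a torsion sheaf, so $H^1(K'(a))=0$ by Step 1. Hence there is an epimorphism $\kO(-a-1)^r\to K'$. As $\Ext^2=0$, the morphism $\kappa$ lifts to $\kO(-a-1)^r[1]$. It remains to treat $\varphi_3$.

\step{4} We have $\kappa su_-\in\Ext^2(U_-,K')=0$ and $\tau su_-\in\Ext^1(U_-,T)=0$. Thus $\varphi su_-=0$ implies $\varphi_3\,psu_-=0$. Let
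$$
0\lar V\stackrel{i}\lar W\lar U_-\lar0
$$
be the extension defined by $psu_-$. Then $\varphi_3$ factors through $i$.

Consider the connecting maps $\delta_n\colon H^0(U_-(n))\to H^1(V(n))$. Up to sign, $\delta_{-b}$ is the map $H^1(E(-b))\to H^1(V(-b))$ induced by $ps$. It is surjective, since $ps$ has torsion cokernel. Multiplication by a non--zero section of $\kO(a)$ commutes with the connecting maps and is surjective on $H^1$. So $\delta_{a-b}$ is surjective as well. Since $H^1(U_-(a-b))=0$, we get $H^1(W(a-b))=0$. In other words, $W(-c)$ is regular.

By Step 1, there is an exact sequence $0\to K''\to\kO(c)^{r'}\to W\to0$ in which $K''$ is a quotient of a direct sum of copies of $\kO(c-a-1)$. Since $V$ embeds into a direct sum of copies of $L$ and $\Ext^2=0$, equality \eqref{E:choice} yields $\Ext^1(V,K'')=0$. Hence $i$ lifts to $\kO(c)^{r'}$, and $\varphi_3$ factors through $\langle G\rangle_1$.
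\end{proof}

\subsection{A local condition on curve singularities}
Let $(R,\idm)$ be the completed local ring of a reduced curve at a singular point. Let $\widetilde R$ be its normalization, which is a finite product of discrete valuation rings, and let $I=\mathsf{Ann}_R(\widetilde R/R)$ be the conductor. A \emph{lattice} is a finitely generated torsion--free $R$--module. The ring $R$ has \emph{finite Cohen--Macaulay type} if there are only finitely many indecomposable lattices.

Let $F$ be a bounded complex of lattices. Inside its tensor product with the total ring of fractions of $R$, we form the complex $\widetilde F=\widetilde R\cdot F$. Then $I\widetilde F\subseteq F\subseteq\widetilde F$. We denote the second inclusion by $\iota$.

\begin{definition}
Let $r\ge1$. We say that $R$ satisfies condition $(\mathsf N_r)$ if there exists $G\in D^b(R\md)$, with cohomology of finite length, such that every bounded complex of lattices $F$ fits into an exact triangle
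$$
U\lar F\stackrel{q}\lar P\lar U[1]
$$
in which $U\in\langle G\rangle_r$ and $q$ is the sum of a morphism factoring through $\langle G\rangle_1$ and a morphism factoring through $\iota$.
\end{definition}

Clearly, $(\mathsf N_r)$ implies $(\mathsf N_{r+1})$.

\begin{proposition}\label{P:local}
Let $R$ be as above.
\begin{enumerate}
\item Condition $(\mathsf N_r)$ holds for $r=\ddim(R/I)+1$. If $\idm^\ell\subseteq I$, then $r\le\ell$.
\item If $R$ has finite Cohen--Macaulay type, then $(\mathsf N_1)$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $G$ with $D^b(R/I\md)=\langle G\rangle_r$. Take $q=\iota$ and $U=(\widetilde F/F)[-1]$, which is a complex of $R/I$--modules. If $\idm^\ell\subseteq I$, the $\idm$--adic filtration shows that $D^b(R/I\md)=\langle\kk\rangle_\ell$.

\smallskip\noindent
(2) Let $M$ be the direct sum of the indecomposable lattices and $f\in I$ be a non--zerodivisor. We put $G=M/fM\oplus M/f^3M$.

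\step{1} The complex $(\widetilde F,d)$ is a direct sum of shifts of complexes $O$ and $O\stackrel{\lambda}\lar O$, where $O$ is one of the factors of $\widetilde R$ and $0\neq\lambda\in O$. Fix such a decomposition. Call a two--term summand \emph{deep} if $\lambda\in f^2O$, and \emph{shallow} otherwise. We use the following notation.
\begin{itemize}
\item $Z'=\ker(d)\subseteq\widetilde F$, and $\rho\colon\widetilde F\to Z'$ is the projection of graded modules along the left terms of all two--term summands.
\item $Y'$ is the direct sum of the left terms of the deep summands.
\item $e\colon\widetilde F\to\widetilde F$ is the projection onto the sum of the shallow summands.
\item $Z=F\cap Z'$ and $Y=F\cap(Y'\oplus Z')$.
\end{itemize}
Since $f\widetilde F\subseteq F$, we have
\begin{equation}\label{E:inclusions}
fZ'\subseteq Z\subseteq Y,\qquad fY'\subseteq Y,\qquad dF\subseteq Z,\qquad dY\subseteq dY'\subseteq f^2Z'\subseteq fZ .
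\end{equation}
Moreover, $(1-e)\widetilde F\subseteq Y'\oplus Z'$. Let $h$ be the map of degree $-1$ which equals $f^3/\lambda$ on each shallow summand and vanishes on the other summands. Then
\begin{equation}\label{E:homotopy}
f^3e=dh+hd\qquad\text{and}\qquad h(\widetilde F)\subseteq f\widetilde F\subseteq F .
\end{equation}

\step{2} Consider the complex
$$
P=\bigl(F\oplus f^{-1}Y\oplus f^{-3}Z\bigr)\big/\bigl\{(y+z,-y,-z)\,\big|\,y\in Y,\ z\in Z\bigr\}
$$
and the chain map $q\colon F\to P$, $x\mapsto[x,0,0]$. It is injective, with cokernel $f^{-1}Y/Y\oplus f^{-3}Z/Z$. By \eqref{E:inclusions}, this cokernel has zero differential. Since $Y$ and $Z$ consist of lattices, it belongs to $\langle G\rangle_1$. It remains to decompose $q$.

Define $t\colon F\to P$ by $t(x)=[0,\rho x,-\rho x]$. This is the composition of the map $F\to f^{-1}Z/Z$ induced by $\rho$ with the map $z\mapsto[0,z,-z]$. Both are chain maps for the zero differential on $f^{-1}Z/Z$; for the first one, note that $\rho(dx)=dx\in Z$. So $t$ factors through $\langle G\rangle_1$.

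\step{3} Let $\Lambda=Y'\oplus f^{-3}Z$. This is a complex of lattices which contains $Y'\oplus Z'$ and satisfies $F\cap\Lambda=Y$. The map
$$
\Lambda\lar P,\qquad y'+z\longmapsto[0,y',z],
$$
is a chain map, since $dy'\in Z$ and hence $[0,dy',0]=[0,0,dy']$. It agrees with $q-t$ on $Y$. Indeed, for $y=y'+z'\in Y$ with $y'\in Y'$ and $z'\in Z'$, we have
$$
(q-t)(y)=[y,-z',z']=[0,y',z'].
$$
Therefore $q-t$ extends to a chain map $\gamma\colon B\to P$ on the complex of lattices $B=F+\Lambda$.

\step{4} The chain map $1-e$ sends $\widetilde F$ into $\Lambda\subseteq B$. Hence $e$ restricts to a chain map $e'\colon F\to B$, and
$$
q=t+\gamma e'+\gamma(1-e)\iota .
$$
By \eqref{E:homotopy}, the map $f^3e'$ is null--homotopic. So in the derived category, $e'$ factors through $(B/f^3B)[-1]$. Finally, $dB\subseteq Z\subseteq f^3B$. Thus $B/f^3B$ has zero differential and belongs to $\langle G\rangle_1$, which completes the proof.
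\end{proof}

\subsection{From the local condition to the global bound}
Let $X$ be a reduced projective curve with normalization $\nu\colon\widetilde X\to X$. For a singular point $x$, let $(R_x,\idm_x)$ be the completed local ring and $I_x$ be its conductor.

\begin{theorem}\label{T:global}
Let $r\ge1$, and assume that $R_x$ satisfies $(\mathsf N_r)$ for every singular point $x\in X$. Then $1\le\ddim(X)\le r$.
\end{theorem}

\begin{proof}
The category $D^b\bigl(\Coh(X)\bigr)$ is Krull--Schmidt and contains infinitely many simple sheaves. This gives the lower bound.

Write $F\mapsto\widehat F_x$ for the completed stalk at $x$. This functor identifies the objects $T$ supported at $x$ with the objects of $D^b(R_x\md)$ having cohomology of finite length. For such $T$ and any $F$, it is bijective on $\Hom(T,F)$ and on $\Hom(F,T)$, because the corresponding local $\Ext$--sheaves are supported at $x$. We use these facts without further mention.

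Let $G_x$ be the object provided by $(\mathsf N_r)$. Its endomorphism ring has finite length, so some non--zerodivisor $g_x\in R_x$ acts by zero on all objects of $\langle G_x\rangle_1$. Let $D$ be the effective divisor on $\widetilde X$, supported over the singular points, for which $\nu_*\kO(-D)$ has completed stalks $g_xI_x$. Let $\widetilde G$ be the sheaf attached to $(\widetilde X,D)$ by Proposition \ref{P:smooth}. We show that every object $F$ lies in $\langle G\rangle_{r+1}$, where
$$
G=\nu_*\widetilde G\oplus\bigoplus_xG_x .
$$

\step{1} Truncating a locally free resolution, we may assume that $F$ is a bounded complex of torsion--free sheaves. Let $\widetilde F$ be the complex on $\widetilde X$ with terms $\nu^*F^i/\text{torsion}$. There are inclusions of complexes
$$
\nu_*\bigl(\widetilde F(-D)\bigr)\stackrel{\sigma}\lar F\stackrel{\iota}\lar\nu_*\widetilde F .
$$
The completion of $\iota$ at $x$ is the inclusion considered in the previous subsection.

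Apply $(\mathsf N_r)$ to each $\widehat F_x$, and take the direct sum over $x$ of the resulting objects of finite length. We obtain an exact triangle
$$
U_1\stackrel{u_1}\lar F\stackrel{q}\lar P\lar U_1[1]
$$
and morphisms $F\stackrel{\alpha}\lar T\stackrel{\beta}\lar P$. Here $U_1\in\langle G\rangle_r$ and $T\in\bigl\langle\bigoplus_x G_x\bigr\rangle_1$ are supported at the singular points, and the completion of $q-\beta\alpha$ at each $x$ factors through that of $\iota$. The complex $\nu_*\widetilde F/F$ is also supported at the singular points. Hence the composition of $(\nu_*\widetilde F/F)[-1]\to F$ with $q-\beta\alpha$ vanishes, and
$$
q=\beta\alpha+\gamma\iota\qquad\text{for some }\gamma\colon\nu_*\widetilde F\to P .
$$
The completion of $\sigma$ at $x$ has image in $g_x\widehat F_x$, so it factors through the multiplication by $g_x$ on $\widehat F_x$. Since $g_x$ acts by zero on $\widehat T_x$, we get $\alpha\sigma=0$.

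\step{2} Proposition \ref{P:smooth}, applied to $E=\widetilde F(-D)$, gives a morphism $u\colon U\to\widetilde F(-D)$. Put $u_2=\sigma\circ\nu_*(u)$. Then $\nu_*U\in\langle G\rangle_1$, and the map from $\nu_*\widetilde F$ to a cone of $\iota u_2=\nu_*(su)$ factors through $\langle G\rangle_1$. Consider an exact triangle
$$
U_1\oplus\nu_*U\xrightarrow{(u_1,u_2)}F\stackrel{\varphi}\lar Q\lar(U_1\oplus\nu_*U)[1].
$$
Its first term lies in $\langle G\rangle_r$. Since $\varphi u_1=0$, there is $\psi\colon P\to Q$ with
$$
\varphi=\psi q=\psi\beta\alpha+\psi\gamma\iota .
$$
From $\varphi u_2=0$ and $\alpha\sigma=0$ we deduce $\psi\gamma\circ\iota u_2=0$. So $\psi\gamma$ factors through the map to a cone of $\iota u_2$, and hence through $\langle G\rangle_1$. As $T\in\langle G\rangle_1$, the morphism $\varphi$ factors through $\langle G\rangle_1$ as well. Lemma \ref{L:criterion} gives $F\in\langle G\rangle_{r+1}$.
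\end{proof}

Combining Theorem \ref{T:global} with Proposition \ref{P:local}, we obtain the following.

\begin{corollary}\label{C:curves}
Let $X$ be a reduced projective curve.
\begin{enumerate}
\item If at each singular point $x$ either $R_x$ has finite Cohen--Macaulay type or $I_x=\idm_x$, then $\ddim(X)=1$.
\item If $X$ is singular and $\idm_x^\ell\subseteq I_x$ for all singular points $x$, then
\begin{equation}\label{E:bound}
\ddim(X)\le1+\max_x\,\ddim(R_x/I_x)\le\ell .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{example}
The simple plane curve singularities, of types $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$, have finite Cohen--Macaulay type \cite{GreuelKnoerrer,KiyekSteinke}. The equality $I=\idm$ holds for the union of the coordinate axes in $\mathbb A^n$, that is, for every seminormal curve singularity. It also holds for $\kk+t^n\kk[[t]]$ with $n\ge2$. In particular, every stable curve has Rouquier dimension one. For an arbitrary singular curve, one may take for $\ell$ the largest of the $\delta$--invariants $\dim_\kk(\widetilde R_x/R_x)$.
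\end{example}

\subsection{Curves of prescribed Rouquier dimension}
We now show that \eqref{E:bound} is sharp for every $\ell$. The lower bound is obtained by the method of Koszul objects \cite{BIKO}. Lower bounds coming from regular sequences were also obtained by Letz; see \cite{Mifune} and the references there.

We need two standard facts about a quotient $R$ of a regular local $\kk$--algebra, with residue field $\kk$, by a regular sequence of length $n$ contained in the square of the maximal ideal. Write $\Hom^*(Y,Y')=\bigoplus_i\Hom(Y,Y'[i])$.
\begin{enumerate}
\item[(F3)] There are natural operators $\chi_1,\dots,\chi_n$ of degree two on $D^b(R\md)$, for which each $\Hom^*(Y,Y')$ is a finitely generated $R[\chi_1,\dots,\chi_n]$--module and composition is bilinear \cite{Gulliksen,AvramovIyengar}.
\item[(F4)] The graded $\kk[\chi_1,\dots,\chi_n]$--module $\Ext_R^*(\kk,\kk)$ is free \cite{Sjoedin}.
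\end{enumerate}

\begin{theorem}\label{T:sharp}
Let $n\ge1$, and let $X_n\subset\PP^{n+1}$ be given, in coordinates $(x_0:\dots:x_n:z)$, by the equations
$$
x_i(x_i-x_0)=0,\qquad1\le i\le n .
$$
Then $X_n$ is a reduced union of $2^n$ lines through the point $o=(0:\dots:0:1)$. Moreover, $\idm_o^n\subseteq I_o$ and $\ddim(X_n)=n$.
\end{theorem}

\begin{proof}
The ring $S=\kk[x_0,\dots,x_n]/(x_i^2-x_ix_0\mid 1\le i\le n)$ is spanned over $\kk[x_0]$ by the square--free monomials in $x_1,\dots,x_n$. Consider the graded homomorphism
$$
S\lar\prod_{\varepsilon\in\{0,1\}^n}\kk[t],\qquad x_0\mapsto(t)_\varepsilon,\quad x_i\mapsto(\varepsilon_it)_\varepsilon .
$$
The square--free monomials in $\varepsilon_1,\dots,\varepsilon_n$ form a basis of the space of functions on $\{0,1\}^n$. So this homomorphism is injective, and it is bijective in all degrees $\ge n$. Hence $X_n$ is a reduced union of $2^n$ lines, its only singular point is $o$, and $\idm_o^n\subseteq I_o$. By Corollary \ref{C:curves}, we have $\ddim(X_n)\le n$.

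Let $R=\kO_{X_n,o}$; both (F3) and (F4) apply to this ring. The stalk functor $D^b\bigl(\Coh(X_n)\bigr)\to D^b(R\md)$ is essentially surjective. So it suffices to find, for any $G\in D^b(R\md)$, an object outside $\langle G\rangle_n$.

Put $Y_0=\kk$, and suppose that $Y_{i-1}$ has been constructed. By (F3), there is $m_i\geq 0$ such that $\chi_i^{m_i}$ annihilates every element of $\Hom^*(G,Y_{i-1})$ which is annihilated by some power of $\chi_i$. Define $Y_i$ by an exact triangle
$$
Y_i\stackrel{\eta_i}\lar Y_{i-1}\xrightarrow{\chi_i^{m_i+1}}Y_{i-1}[2m_i+2]\lar Y_i[1].
$$
Then $\theta_i=\chi_i^{m_i}\eta_i$ induces the zero map on $\Hom^*(G,-)$. By the ghost lemma \cite[Lemma 4.11]{Rouquier}, a composition of $n$ such morphisms vanishes if its source lies in $\langle G\rangle_n$. Thus it remains to check that the element
$$
\theta_1\cdots\theta_n=\chi_1^{m_1}\cdots\chi_n^{m_n}\cdot\eta_1\cdots\eta_n\in\Hom^*(Y_n,\kk)
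$$
is non--zero. Put $\mathcal E=\Ext^*_R(\kk,\kk)$. By (F4), the sequence $\chi_1^{m_1+1},\dots,\chi_n^{m_n+1}$ is regular on $\mathcal E$. The long exact sequences of the above triangles show inductively that
$$
\Hom^*(Y_i,\kk)\cong\mathcal E\big/\bigl(\chi_1^{m_1+1},\dots,\chi_i^{m_i+1}\bigr)\mathcal E ,
$$
where $\eta_1\cdots\eta_i$ corresponds to the class of $1_\kk$. Since $1_\kk$ belongs to a homogeneous basis of the free module $\mathcal E$, the class of $\chi_1^{m_1}\cdots\chi_n^{m_n}\cdot1_\kk$ is non--zero. Hence $Y_n\notin\langle G\rangle_n$.
\end{proof}

\end{document}
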